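\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\Haus}{\mathscr{H}^{n-1}}
\newcommand{\Dp}{D^{1,p}_0}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title{Pohozaev Identities and Nonexistence Theorems at the Critical Exponent over General Star-Shaped Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

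\begin{document}
\maketitle

\begin{abstract}
We prove Pohozaev's nonexistence theorem at the critical Sobolev exponent with no assumption on the boundary. On every bounded star-shaped open set in $\R^n$, $n\ge3$, the equation $-\Delta u=|u|^{4/(n-2)}u$ has no nontrivial solution in $H^1_0$, whether or not the solution changes sign. The boundary term of the Pohozaev identity is realized as the normal trace of a divergence-measure field and is shown to be a nonnegative measure. Its vanishing yields a convexity inequality for the spherical means of $u^2$, which replaces unique continuation from the boundary. The result extends to unbounded sets whose recession cone is negligible, and to connected sets whose boundary is somewhere a continuous radial graph. For the $p$-Laplacian, $1<p<n$, we show that an open set which is star-shaped about one of its points carries a positive finite-energy solution of the critical equation if and only if its complement has zero $p$-capacity.
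\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the Dirichlet problem
\begin{equation}\label{eq:main}
-\Delta_p u=f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
over general star-shaped open sets $\Omega\subset\R^n$. Here $1<p<n$ and $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. The main case is the critical power $f(u)=|u|^{q-2}u$, where $q=\frac{np}{n-p}$. Let $F$ be the primitive of $f$ with $F(0)=0$. If $\Omega$ is bounded and smooth, and $u$ is regular up to the boundary, then
\begin{equation}\label{eq:classical}
\int_\Omega\Big(nF(u)-\frac{n-p}{p}\,uf(u)\Big)\dd x
=\frac{p-1}{p}\int_{\partial\Omega}|\nabla u|^p\,(x\cdot\nu)\dd\Haus ,
\end{equation}
where $\nu$ is the outer normal. This identity is due to Pohozaev \cite{Po} for $p=2$; for general $p$, see Pucci-Serrin \cite{PS} and Guedda-V\'eron \cite{GV}. The right-hand side is nonnegative on a star-shaped domain, which excludes supercritical powers at once.

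At the critical power, the left-hand side of \eqref{eq:classical} is zero, and one learns only that $\nabla u=0$ where $x\cdot\nu>0$. The classical proof is then completed by Hopf's lemma if $u\ge0$. If $p=2$ and $u$ changes sign, it is completed by unique continuation from the boundary ({\it cf.} Struwe \cite[Theorem III.1.3]{St}).

All these steps use the regularity of $\partial\Omega$, although star-shapedness provides none. Every positive lower semicontinuous function $\rho$ on $\Sph$ defines a star-shaped open set $\{r\theta:0\le r<\rho(\theta)\}$. Its boundary may have infinite area or positive volume, and radial segments may be dense in it. Our objective is to decide whether the nonexistence theorem holds for all such sets.

A first approach is to weaken the hypotheses under which \eqref{eq:classical} is valid. Degiovanni-Musesti-Squassina \cite{DMS} reached $C^1$ domains and solutions in $C^1(\overline\Omega)$. For $p=2$, identities of Rellich type are also available on Lipschitz domains; see Jerison-Kenig \cite{JK1}. This approach needs a normal vector and a trace of the gradient.

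A second approach is the method of moving spheres, as in Reichel-Zou \cite{RZ}. It requires little of the boundary. However, it rests on the maximum principle and the Kelvin transform, and so concerns positive solutions and $p=2$.

A third approach is to replace \eqref{eq:classical} by an inequality; see \^Otani \cite{Ot} and Ros-Oton-Serra \cite{RS}. The latter paper is the closest to ours. By testing the equation with $u(\lambda x)$ for $\lambda>1$, it is proved in \cite[Proposition 1.4]{RS} that bounded solutions vanish on {\it every} bounded star-shaped domain, provided that $f$ is strictly supercritical. Critical powers are reached in \cite{RS} only when a nonlocal term breaks the scale invariance and makes the inequality strict. To our knowledge, the critical case of \eqref{eq:main} on general star-shaped sets has remained open, even for the Laplacian.

We settle this case for the Laplacian on all bounded star-shaped sets, and for nonnegative solutions for every $p$. More precisely, let $\Omega$ be star-shaped about the origin, and consider finite-energy solutions of the critical equation.
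\begin{enumerate}
\item[(i)] If $p=2$ and $\Omega$ is bounded, then $u=0$. It is enough that almost every ray from the origin leaves $\Omega$ (Theorem \ref{thm:null}).
\item[(ii)] If $p=2$, $\Omega$ is connected, and some open portion of $\partial\Omega$ is a continuous radial graph, then $u=0$, however large $\Omega$ is at infinity (Theorem \ref{thm:graph}).
\item[(iii)] If $1<p<n$ and $0\in\Omega$, then a nontrivial nonnegative solution exists if and only if $\R^n\setminus\Omega$ has zero $p$-capacity (Theorem \ref{thm:positive}).
\end{enumerate}
We do not settle the case of sign-changing solutions for $p\ne2$. In dimensions $n\ge3$, it is open even on smooth domains, since it is tied to unique continuation for the $p$-Laplacian. See Farina-Mercuri-Willem \cite{FMW}, and the recent results of Mercuri \cite{Me1,Me2} in the plane and under symmetry assumptions.

The proofs start from the vector field whose divergence is the integrand on the left of \eqref{eq:classical}. We show that its normal trace on $\partial\Omega$ is a nonnegative measure, which vanishes in the critical case. The field then has zero flux through almost every sphere centered at the origin, including the spheres that cross $\partial\Omega$. This is the identity needed for the convexity method of Agmon \cite{Ag}, or equivalently for the frequency function of Almgren \cite{Al} and Garofalo-Lin \cite{GL}. For nonnegative solutions, a comparison of capacities takes the place of Hopf's lemma.

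The remaining sections are arranged as follows. In \S2, we fix the notation and prove a pointwise bound. In \S3, we establish the Pohozaev identity. Statements (i), (ii), and (iii) are proved in \S4, \S5, and \S6, respectively. In \S7, we treat all continuous nonlinearities that satisfy Pohozaev's condition.

\section{Basic Notations and Finite-Energy Solutions}

In this section, we collect the definitions and the known results used below. Throughout,
\[
1<p<n,\qquad q:=\frac{np}{n-p},\qquad \kappa:=\frac{n-p}{p}=\frac nq .
\]
A prime on an exponent denotes its conjugate, $s_\pm:=\max\{\pm s,0\}$, and $B_r$ is the open ball of radius $r$ centered at the origin.

\begin{definition}
A nonempty open set $\Omega\subset\R^n$ is {\it star-shaped} if $\lambda\Omega\subset\Omega$ for all $\lambda\in(0,1]$. Its {\it radial function} is
\[
\rho(\theta):=\sup\{r>0:r\theta\in\Omega\}\in[0,\infty]\qquad\text{for }\theta\in\Sph,
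\]
with $\sup\emptyset:=0$.
\end{definition}

Thus, for $r>0$, we have $r\theta\in\Omega$ if and only if $r<\rho(\theta)$. The origin may lie on $\partial\Omega$.

For an open set $U$, let $\Dp(U)\subset L^q(\R^n)$ be the completion of $C_c^\infty(U)$ in the norm $\|\nabla w\|_{L^p}$. It equals $W^{1,p}_0(U)$ if $U$ is bounded. Its elements are extended by zero, so that they and their gradients vanish {\it a.e.} outside $U$. We write
\[
E(w):=\frac1p\int_{\R^n}|\nabla w|^p\dd x .
\]
The following facts are standard ({\it cf.} \cite[Chapters 1--2]{HKM}). The space $\Dp(U)$ is stable under maxima, minima, truncations, and multiplication by compactly supported Lipschitz functions. If $w\in\Dp(U)$ and $z\in\Dp(\R^n)$ are nonnegative, then $\min\{w,z\}\in\Dp(U)$. Moreover, $\Dp(U\setminus\{0\})=\Dp(U)$, and $\Dp(U)=\Dp(\R^n)$ if and only if $\R^n\setminus U$ has zero $p$-capacity. We also use Hardy's inequality $\kappa\|w/|x|\|_{L^p}\le\|\nabla w\|_{L^p}$.

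\begin{definition}
Let $f:\R\to\R$ be continuous. A {\it solution} of \eqref{eq:main} is a function $u\in\Dp(\Omega)$ such that $f(u)\in L^{q'}(\Omega)$ and
\begin{equation}\label{eq:weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\dd x=\int_\Omega f(u)\varphi\dd x
\qquad\text{for all }\varphi\in\Dp(\Omega).
\end{equation}
We call $f$ {\it critical} if $f(s)=c_+s_+^{q-1}-c_-s_-^{q-1}$ for some $c_\pm\in\R$.
\end{definition}

The choice $c_\pm=1$ gives $f(s)=|s|^{q-2}s$. By convexity and \eqref{eq:weak}, every solution satisfies
\begin{equation}\label{eq:convex}
E(w)-E(u)\ge\int_\Omega f(u)(w-u)\dd x\qquad\text{for all }w\in\Dp(\Omega).
\end{equation}

Next, let $U$ be a bounded open set. A field $\boldsymbol V\in L^1(U;\R^n)$ is a {\it divergence-measure field} if $\dv\boldsymbol V$ is a finite Radon measure on $U$. Its {\it normal trace} is the distribution
\[
\langle\boldsymbol V\cdot\nu,\phi\rangle_{\partial U}:=\int_U\phi\dd\dv\boldsymbol V+\int_U\boldsymbol V\cdot\nabla\phi\dd x
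\qquad\text{for }\phi\in C_c^\infty(\R^n).
\]

\begin{theorem}[Chen-Comi-Torres {\cite[Theorem 5.1]{CCT}}]\label{thm:CCT}
Let $U^\varepsilon:=\{x\in U:\dist(x,\partial U)>\varepsilon\}$. For $\boldsymbol V$ and $\phi$ as above, there is a Lebesgue null set $\mathcal N\subset\R$ such that
\[
\langle\boldsymbol V\cdot\nu,\phi\rangle_{\partial U}
=\lim_{\varepsilon\to0^+,\ \varepsilon\notin\mathcal N}\int_{\partial^*U^\varepsilon}\phi\,\boldsymbol V\cdot\nu_\varepsilon\dd\Haus,
\]
where $\partial^*U^\varepsilon$ is the reduced boundary and $\nu_\varepsilon$ is its outer normal.
\end{theorem}

The boundedness of solutions at the critical exponent goes back to Trudinger \cite{Tr2} and Brezis-Kato \cite{BK}. Since we need a weighted bound on arbitrary open sets, we include a proof by De Giorgi's iteration.

\begin{lemma}\label{lem:bound}
Let $\Omega$ be any open set, let $f$ be critical, and let $u$ be a solution. Then
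\[
|u(x)|\le C(1+|x|)^{-\kappa}\qquad\text{for a.e. }x\in\R^n .
\]
If $p=2$, then also $|u(x)|\le C(1+|x|)^{2-n}$. The constant $C$ may depend on $u$.
\end{lemma}

\begin{proof}
Set $\psi:=(1+|x|)^{-\kappa}$ and $\mathrm dm:=\psi^q\dd x$, so that $|\nabla\psi|^p=\kappa^p\psi^q$. For $k\ge1$, let
\[
A_k:=\{u>k\psi\},\qquad w_k:=(u-k\psi)_+ .
\]
Both $k^qm(A_k)$ and $\|w_k\|_{L^q}^q$ are at most $\int_{A_k}|u|^q\dd x$, which tends to zero as $k\to\infty$.

Let $u_j\in C_c^\infty(\Omega)$ converge to $u$ in $\Dp(\Omega)$. Since $k^qm(\{u_j>k\psi\})\le\|u_j\|_{L^q}^q$, the functions $(u_j-k\psi)_+$ are bounded in $\Dp(\Omega)$. Hence $w_k\in\Dp(\Omega)$. Testing \eqref{eq:weak} with $w_k$ and using Young's inequality, we obtain
\[
\int_{A_k}|\nabla u|^p\dd x\le C\int_{A_k}|u|^q\dd x+Ck^pm(A_k).
\]
Sobolev's inequality then gives
\[
\|w_k\|_{L^q}^p\le C\|w_k\|_{L^q}^q+Ck^qm(A_k).
\]
For large $k$, the first term on the right can be absorbed. Therefore, for $l>k$,
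\[
(l-k)^qm(A_l)\le\|w_k\|_{L^q}^q\le C\big(k^qm(A_k)\big)^{q/p}.
\]
Take $k_j:=(2-2^{-j})K$ and $a_j:=K^qm(A_{k_j})$. Then $a_{j+1}\le C2^{jq}a_j^{q/p}$, with $C$ independent of $K$. For large $K$, the number $a_0$ is so small that $a_j\to0$. Thus $u\le2K\psi$. The same argument applies to $-u$.

If $p=2$, the Kelvin transform $|x|^{2-n}u(x/|x|^2)$ is a solution of the same equation on the image of $\Omega\setminus\{0\}$ under the inversion. It is bounded by the first part, which gives the second estimate.
\end{proof}

\section{The Pohozaev Identity on General Star-Shaped Open Sets}

In this section, we identify the boundary term of \eqref{eq:classical} when $\partial\Omega$ has no regularity. Given a solution $u$, define
\begin{align*}
\PP&:=(x\cdot\nabla u+\kappa u)\,|\nabla u|^{p-2}\nabla u+\Big(F(u)-\frac1p|\nabla u|^p\Big)x,\\
Q(s)&:=\kappa sf(s)-nF(s).
\end{align*}
Both $\PP$ and $Q(u)$ vanish {\it a.e.} outside $\Omega$, and $Q\equiv0$ if $f$ is critical. The proof below localizes the one-sided dilations of \cite{RS}. For the derivation of \eqref{eq:classical} by domain variations, see also Wagner \cite{Wa}.

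\begin{theorem}[Pohozaev measure]\label{thm:measure}
Let $\Omega$ be star-shaped, and let $u$ be a bounded solution of \eqref{eq:main}. Then there is a nonnegative Radon measure $\sigma$, supported on $\partial\Omega$, such that
\begin{equation}\label{eq:measure}
\int_\Omega\PP\cdot\nabla\phi\dd x-\int_\Omega\phi\,Q(u)\dd x=\int_{\partial\Omega}\phi\dd\sigma
\qquad\text{for all }\phi\in C_c^\infty(\R^n).
\end{equation}
\end{theorem}

\begin{proof}
Denote the left-hand side of \eqref{eq:measure} by $\Lambda(\phi)$. The proof has three steps.

\smallskip
1. Let $\phi\in C_c^\infty(\R^n)$, and assume either that $\phi\ge0$ or that $\phi$ is supported in $\Omega$. Set
\[
X(x):=\phi(x)x,\qquad \Phi_h(x):=x+hX(x).
\]
For small $h>0$, the map $\Phi_h$ is a diffeomorphism of $\R^n$. We claim that $\Phi_h^{-1}(\Omega)\subset\Omega$. If $\phi\ge0$, this follows from $x=\Phi_h(x)/(1+h\phi(x))$ and star-shapedness. If $\phi$ is supported in $\Omega$, it holds because $\Phi_h$ fixes every point outside $\Omega$.

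Composition with $\Phi_h$ therefore maps $C_c^\infty(\Omega)$ into itself. It is also bounded in the norm of $\Dp$, so that $u\circ\Phi_h\in\Dp(\Omega)$.

\smallskip
2. By a change of variables and dominated convergence,
\[
\lim_{h\to0^+}\frac{E(u\circ\Phi_h)-E(u)}h
=\int_{\R^n}\Big(|\nabla u|^{p-2}\nabla u\cdot DX\,\nabla u-\frac1p|\nabla u|^p\dv X\Big)\dd x .
\]
The quotients $(u\circ\Phi_h-u)/h$ are supported in a fixed compact set and converge to $X\cdot\nabla u$ in $L^p$. Since $f(u)$ is bounded, and $\nabla u=0$ {\it a.e.} outside $\Omega$,
\[
\lim_{h\to0^+}\int_\Omega f(u)\,\frac{u\circ\Phi_h-u}h\dd x
=\int_{\R^n}X\cdot\nabla F(u)\dd x=-\int_{\R^n}F(u)\dv X\dd x .
\]
We take $w=u\circ\Phi_h$ in \eqref{eq:convex}, divide by $h$, and use $DX=\phi I+x\otimes\nabla\phi$. This gives
\[
\int_\Omega\phi\big(nF(u)-\kappa|\nabla u|^p\big)\dd x
+\int_\Omega\big(\PP-\kappa u|\nabla u|^{p-2}\nabla u\big)\cdot\nabla\phi\dd x\ge0 .
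\]
On the other hand, \eqref{eq:weak} with $\varphi=\phi u$ reads
\[
\int_\Omega\phi\big(|\nabla u|^p-uf(u)\big)\dd x+\int_\Omega u|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\dd x=0 .
\]
Adding $\kappa$ times this identity to the previous inequality, we obtain $\Lambda(\phi)\ge0$.

\smallskip
3. Thus $\Lambda$ is a nonnegative distribution, and hence a nonnegative Radon measure $\sigma$. If $\phi\in C_c^\infty(\Omega)$, Step 2 applies to both $\phi$ and $-\phi$, so that $\sigma(\Omega)=0$. Clearly, $\sigma$ also vanishes outside $\overline\Omega$.
\end{proof}

\begin{corollary}[Pohozaev identity]\label{cor:identity}
In Theorem \ref{thm:measure}, assume in addition that $\Omega$ is bounded. Then $\PP$ is a divergence-measure field in $\Omega$ with normal trace $\sigma$. Moreover, for some Lebesgue null set $\mathcal N$,
\begin{equation}\label{eq:identity}
\int_\Omega\big(nF(u)-\kappa uf(u)\big)\dd x
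=\lim_{\varepsilon\to0^+,\ \varepsilon\notin\mathcal N}\int_{\partial^*\Omega^\varepsilon}\PP\cdot\nu_\varepsilon\dd\Haus
=\sigma(\partial\Omega)\ge0 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:measure}, $\dv\PP=-Q(u)$ in $\Omega$, and the left-hand side of \eqref{eq:measure} equals $\langle\PP\cdot\nu,\phi\rangle_{\partial\Omega}$. Take $\phi=1$ near $\overline\Omega$ and apply Theorem \ref{thm:CCT}.
\end{proof}

\begin{corollary}[Flux through spheres]\label{cor:flux}
Let $\Omega$ be star-shaped, let $f$ be critical, and let $u$ be a solution. Then $\sigma=0$, and
\begin{equation}\label{eq:flux}
\int_{\partial B_r}\PP\cdot\frac x{|x|}\dd\Haus=0\qquad\text{for a.e. }r>0 .
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:bound}, Theorem \ref{thm:measure} applies, with $Q\equiv0$. The inequalities of Hardy and Sobolev give $|\PP|/|x|\in L^1(\R^n)$. Choose $\phi_R\in C_c^\infty(B_{2R})$ with $\phi_R\ge0$, $\phi_R=1$ on $B_R$, and $|\nabla\phi_R|\le2/R$. Then
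\[
\sigma(B_R)\le\int_\Omega\PP\cdot\nabla\phi_R\dd x\le4\int_{\{|x|>R\}}\frac{|\PP|}{|x|}\dd x\longrightarrow0
\qquad\text{as }R\to\infty .
\]
Hence $\sigma=0$. Now take $\phi(x)=\int_{|x|}^\infty\zeta(r)\dd r$ in \eqref{eq:measure}, with $\zeta\in C_c^\infty((0,\infty))$ arbitrary. Integration in polar coordinates gives \eqref{eq:flux}.
\end{proof}

\begin{remark}
If $\partial\Omega$ is smooth and $u\in C^1(\overline\Omega)$, then $\sigma$ has density $\frac{p-1}p|\nabla u|^p(x\cdot\nu)$ with respect to the surface measure, and \eqref{eq:identity} reduces to \eqref{eq:classical}.
\end{remark}

\section{Sign-Changing Solutions and Spherical Means}

In this section and the next, $p=2$, $n\ge3$, $\Omega$ is star-shaped, and $f$ is critical. We work on the cylinder $\Cyl:=\R\times\Sph$, with
\[
v(t,\theta):=e^{\kappa t}u(e^t\theta),\qquad D:=\{(t,\theta)\in\Cyl:e^t<\rho(\theta)\}.
\]
The map $u\mapsto v$ is an isometry from $D^{1,2}_0(\Omega)$ onto $H^1_0(D)$, equipped with the scalar product
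\[
a(v,z):=\int_\Cyl\big(v_tz_t+\nabla_\theta v\cdot\nabla_\theta z+\kappa^2vz\big)\dd t\dd\theta .
\]
Since $f$ is positively homogeneous of degree $q-1$, equation \eqref{eq:weak} becomes
\begin{equation}\label{eq:cyl}
a(v,\varphi)=\int_\Cyl f(v)\varphi\dd t\dd\theta\qquad\text{for all }\varphi\in H^1_0(D).
\end{equation}
By Lemma \ref{lem:bound} and the relation $\kappa(q-2)=2$,
\begin{equation}\label{eq:decay}
|v|\le Ce^{-\kappa|t|},\qquad |f(v)|\le Ce^{-2|t|}|v| .
\end{equation}

\begin{lemma}\label{lem:mean}
Let $u$ be a nontrivial solution, and set $H(t):=\int_{\Sph}v(t,\theta)^2\dd\theta$. Then there exist $t_0\in\R$ and $N\ge0$ such that
\begin{equation}\label{eq:lower}
H(t)\ge H(t_0)\,e^{-N(t-t_0)}>0\qquad\text{for all }t\ge t_0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $v\in H^1(\Cyl)$, we have $H\in W^{1,1}(\R)$ and $H'=2\int_{\Sph}vv_t\dd\theta$. Testing \eqref{eq:cyl} with $\eta(t)v$, for $\eta\in C_c^\infty(\R)$, shows that $H\in W^{2,1}(\R)\subset C^1(\R)$ and
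\begin{equation}\label{eq:H2}
H''=2\int_{\Sph}\big(v_t^2+|\nabla_\theta v|^2+\kappa^2v^2-vf(v)\big)\dd\theta .
\end{equation}
For $|x|=r=e^t$, we have $x\cdot\nabla u+\kappa u=r^{-\kappa}v_t$ and $\partial_ru=r^{-\kappa-1}(v_t-\kappa v)$. Hence
\[
r^{n-1}\,\PP\cdot\frac x{|x|}=\frac12\big(v_t^2-|\nabla_\theta v|^2-\kappa^2v^2\big)+F(v).
\]
Thus \eqref{eq:flux} states that, for {\it a.e.} $t$,
\[
\int_{\Sph}\big(|\nabla_\theta v|^2+\kappa^2v^2\big)\dd\theta=\int_{\Sph}\big(v_t^2+2F(v)\big)\dd\theta .
\]
We substitute this into \eqref{eq:H2} and use $qF(v)=vf(v)$ to obtain
\[
H''=4\int_{\Sph}v_t^2\dd\theta-\frac4n\int_{\Sph}vf(v)\dd\theta .
\]
By the Cauchy-Schwarz inequality, $(H')^2\le4H\int_{\Sph}v_t^2\dd\theta$. Together with \eqref{eq:decay}, this gives
\begin{equation}\label{eq:logconvex}
(\log H)''\ge-Ce^{-2|t|}\qquad\text{a.e. on }\{H>0\}.
\end{equation}

Choose $t_0$ with $H(t_0)>0$, and let $[t_0,T)$ be the maximal interval on which $H>0$. The right-hand side of \eqref{eq:logconvex} is integrable on $\R$. Hence $(\log H)'\ge-N$ on $[t_0,T)$ for some $N\ge0$, and \eqref{eq:lower} holds on this interval. If $T$ were finite, continuity would give $H(T)>0$, contrary to maximality. Therefore $T=\infty$.
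\end{proof}

\begin{theorem}[Nonexistence without boundary regularity]\label{thm:null}
Let $p=2$ and $n\ge3$, and let $f$ be critical. Let $\Omega$ be a star-shaped open set such that
\begin{equation}\label{eq:null}
\Haus\big(\{\theta\in\Sph:\rho(\theta)=\infty\}\big)=0 .
\end{equation}
Then $u=0$ is the only solution of \eqref{eq:main}. In particular, this holds for every bounded star-shaped open set, and for every star-shaped open set of finite measure.
\end{theorem}

\begin{proof}
Suppose that $u\ne0$. If $\Omega$ is bounded, then $H(t)=0$ for large $t$, which contradicts \eqref{eq:lower}.

In general, let $\omega_t:=\{\theta:\rho(\theta)>e^t\}$. By \eqref{eq:null}, $\Haus(\omega_t)\to0$ as $t\to\infty$. Fix $s>2$ such that $H^1(\Sph)$ embeds in $L^s(\Sph)$. For {\it a.e.} $t$, the function $v(t,\cdot)$ belongs to $H^1(\Sph)$ and vanishes {\it a.e.} outside $\omega_t$. Hence
\[
H(t)\le C\,\Haus(\omega_t)^{1-\frac2s}\int_{\Sph}\big(|\nabla_\theta v|^2+\kappa^2v^2\big)\dd\theta .
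\]
By \eqref{eq:H2} and \eqref{eq:decay}, there is $t_1\ge t_0$ such that $H''\ge(N+1)^2H$ {\it a.e.} on $(t_1,\infty)$.

Consider $y(t):=H(t)-H(t_1)e^{-(N+1)(t-t_1)}$. It vanishes at $t_1$, tends to zero at infinity, and satisfies $y''\ge(N+1)^2y$. It is therefore convex wherever it is positive, which forces $y\le0$ on $[t_1,\infty)$. For large $t$, this contradicts \eqref{eq:lower}.

Finally, since $|\Omega|=\frac1n\int_{\Sph}\rho^n\dd\theta$, sets of finite measure satisfy \eqref{eq:null}.
\end{proof}

\section{Unique Continuation across Continuous Radial Graphs}

We now turn to sets for which \eqref{eq:null} may fail. The main point is that the derivative $v_t$ again satisfies the Dirichlet condition.

For $k\in L^2(D)$, extended by zero, let $Gk\in H^1_0(D)$ be defined by
\[
a(Gk,\varphi)=\int_\Cyl k\varphi\dd t\dd\theta\qquad\text{for all }\varphi\in H^1_0(D).
\]
Set $g:=f(v)$. Since $f\in C^1(\R)$, $f(0)=0$, and $v$ is bounded, we have $g\in H^1(\Cyl)$. Both $g$ and $g_t=f'(v)v_t$ vanish {\it a.e.} outside $D$, and $v=Gg$.

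\begin{proposition}\label{prop:vt}
For every solution, $v_t=Gg_t$. In particular, $v_t\in H^1_0(D)$.
\end{proposition}

\begin{proof}
For $h>0$, let $\tau_hz(t,\theta):=z(t+h,\theta)$. This translation preserves $a$. By star-shapedness, it maps $H^1_0(D)$ into itself. Hence, for $z=Gk$ and $\tilde z=G\tilde k$,
\begin{align*}
a(\tau_hz-z,\tau_h\tilde z-\tilde z)
&=-a(z,\tau_h\tilde z-\tilde z)-a(\tilde z,\tau_hz-z)\\
&=-\int_\Cyl\big(k(\tau_h\tilde z-\tilde z)+\tilde k(\tau_hz-z)\big)\dd t\dd\theta .
\end{align*}
Dividing by $h$ and letting $h\to0^+$, we see that the symmetric bilinear form
\[
B(k,\tilde k):=-\int_\Cyl\big(k\,(G\tilde k)_t+\tilde k\,(Gk)_t\big)\dd t\dd\theta
\]
is positive semidefinite on $L^2(D)$. Since $F(v)\in W^{1,1}(\Cyl)$,
\[
B(g,g)=-2\int_\Cyl\partial_tF(v)\dd t\dd\theta=0 .
\]
By the Cauchy-Schwarz inequality for $B$, it follows that $B(k,g)=0$ for every $k\in L^2(D)$. That is,
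\[
\int_\Cyl kv_t\dd t\dd\theta=-\int_\Cyl g\,(Gk)_t\dd t\dd\theta
=\int_\Cyl g_t\,Gk\dd t\dd\theta=\int_\Cyl k\,Gg_t\dd t\dd\theta .
\]
Thus $v_t=Gg_t$ {\it a.e.} in $D$. Both functions vanish {\it a.e.} outside $D$.
\end{proof}

The next lemma is a known form of Kato's inequality up to the boundary ({\it cf.} Brezis-Ponce \cite{BP}). We write $L:=-\partial_t^2-\Delta_\theta+\kappa^2$.

\begin{lemma}\label{lem:kato}
For every $k\in L^2(D)$, the distribution $k-L(Gk)$ on $\Cyl$ is a signed Radon measure supported on $\partial D$.
\end{lemma}

\begin{proof}
The distribution vanishes in $D$ and outside $\overline D$. By linearity, we may assume that $k\ge0$, so that $z:=Gk\ge0$. Let $\phi\in C_c^\infty(\Cyl)$ be nonnegative. We test the equation for $z$ with $\phi\min\{z/\varepsilon,1\}\in H^1_0(D)$ and drop the nonnegative term containing $|\nabla z|^2$:
\[
\int_\Cyl\min\{z/\varepsilon,1\}\,\big(\nabla z\cdot\nabla\phi+\kappa^2z\phi\big)\dd t\dd\theta\le\int_\Cyl k\phi\dd t\dd\theta .
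\]
Since $\nabla z=0$ {\it a.e.} on $\{z=0\}$, letting $\varepsilon\to0$ shows that $k-Lz$ is a nonnegative distribution.
\end{proof}

\begin{theorem}[Nonexistence with a continuous boundary portion]\label{thm:graph}
Let $p=2$ and $n\ge3$, and let $f$ be critical. Let $\Omega$ be a connected star-shaped open set. Assume that $\rho$ is positive, finite, and continuous on some nonempty open set $\omega\subset\Sph$. Then $u=0$ is the only solution of \eqref{eq:main}.
\end{theorem}

\begin{proof}
We may assume that $\omega$ is connected. The proof has two steps.

\smallskip
1. Set $\mu:=g-Lv$. By Proposition \ref{prop:vt}, $\partial_t\mu=g_t-L(Gg_t)$. Lemma \ref{lem:kato} shows that both $\mu$ and $\partial_t\mu$ are Radon measures supported on $\partial D$.

Let $O\Subset\R\times\omega$ be open. For $\phi\in C_c^\infty(O)$,
\[
\langle\tau_h\mu-\mu,\phi\rangle=\int_0^h\langle\partial_t\mu,\tau_{-s}\phi\rangle\dd s .
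\]
Hence $|\tau_h\mu-\mu|(O)\le C_Oh$ for $0<h<1$. In $\R\times\omega$, the measure $\mu$ is concentrated on the graph $\{t=\log\rho(\theta)\}$, whereas $\tau_h\mu$ is concentrated on a disjoint translate of this graph. Therefore
\[
|\mu|(O)\le|\tau_h\mu-\mu|(O)\le C_Oh .
\]
Letting $h\to0$, we conclude that $\mu=0$ in $\R\times\omega$.

\smallskip
2. By Step 1, the zero extension of $u$ satisfies $-\Delta u=f(u)$ in the connected open set
\[
U:=\Omega\cup\{r\theta:r>0,\ \theta\in\omega\}.
\]
Since $u$ is bounded, we have $u\in W^{2,2}_{\rm loc}(U)$ and $|\Delta u|\le C|u|$ in $U$. The classical unique continuation theorem ({\it cf.} \cite{JK2}) states that such a function vanishes identically if it vanishes on a nonempty open subset. Here $u$ vanishes on the open set $\{r\theta:\theta\in\omega,\ r>\rho(\theta)\}$, so that $u=0$.
\end{proof}

\section{Nonnegative Solutions for the $p$-Laplacian}

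In this section, $1<p<n$ and $f(s)=|s|^{q-2}s$. For an open set $U\supset\overline{B_r}$, define
\[
\capa(r,U):=\min\Big\{\int_{\R^n}|\nabla w|^p\dd x: w\in\Dp(U),\ w\ge1\text{ a.e. in }B_r\Big\},
\]
and set $R(r,U):=\capa(r,U)^{-1/(p-1)}$. The minimizer is unique, takes values in $[0,1]$, and equals $1$ in $B_r$. Let $\alpha:=\frac{n-p}{p-1}$. The usual radial computation gives
\begin{equation}\label{eq:ring}
R(r,B_s)=\big(1-(r/s)^\alpha\big)R(r,\R^n)\qquad\text{for }s>r,
\end{equation}
and the minimizer for $U=\R^n$ is $W(x):=\min\{1,(r/|x|)^\alpha\}$.

We first show that contracting a set increases the capacity at a linear rate. The argument is the classical series law of Gr\"otzsch.

\begin{lemma}\label{lem:cap}
Let $\Omega$ be an open set with $\overline{B_{2r}}\subset\Omega$ and $\Dp(\Omega)\ne\Dp(\R^n)$. Then there is $\gamma>0$ such that
\[
\capa(r,e^{-h}\Omega)\ge\capa(r,\Omega)+\gamma h\qquad\text{for }0<h<\log2 .
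\]
\end{lemma}

\begin{proof}
Write $R:=R(r,\Omega)$ and $R_0:=R(r,\R^n)$, so that $R\le R_0$. Suppose that $R=R_0$. Then $W\in\Dp(\Omega)$, by uniqueness of the minimizer. Every $\phi\in C_c^\infty(\R^n)$ is the product of $W$ and the compactly supported Lipschitz function $\phi/W$, and hence belongs to $\Dp(\Omega)$. This contradicts the hypothesis. Thus $R<R_0$.

Let $s:=e^hr$, and let $w_1$ and $w_2$ be the minimizers for $\capa(r,B_s)$ and $\capa(s,\Omega)$. Their gradients vanish outside and inside $B_s$, respectively. For $\lambda\in[0,1]$, the competitor $\lambda w_1+(1-\lambda)w_2$ gives
\[
\capa(r,\Omega)\le\lambda^p\capa(r,B_s)+(1-\lambda)^p\capa(s,\Omega).
\]
Minimizing in $\lambda$, we obtain $R\ge R(r,B_s)+R(s,\Omega)$. By scaling and \eqref{eq:ring},
\[
R(r,e^{-h}\Omega)=e^{\alpha h}R(s,\Omega)\le R-(e^{\alpha h}-1)(R_0-R)\le R-\alpha(R_0-R)h .
\]
The function $t\mapsto t^{1-p}$ is decreasing and convex. The claim follows with $\gamma=(n-p)R^{-p}(R_0-R)$.
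\end{proof}

\begin{theorem}[Capacity criterion]\label{thm:positive}
Let $1<p<n$, and let $\Omega$ be a star-shaped open set containing the origin. Then the equation $-\Delta_pu=u^{q-1}$ has a nontrivial nonnegative solution in $\Dp(\Omega)$ if and only if $\R^n\setminus\Omega$ has zero $p$-capacity.
\end{theorem}

\begin{proof}
If the complement has zero $p$-capacity, then $\Dp(\Omega)=\Dp(\R^n)$. A suitable positive multiple of the Aubin-Talenti function $(1+|x|^{p'})^{-\kappa}$ is then a solution.

Conversely, let $u\ge0$ be a nontrivial solution, and set $g:=u^{q-1}$. For $h>0$ and any function $w$, write $w_h(x):=e^{\kappa h}w(e^hx)$. Then
\[
E(u_h)=E(u),\qquad u_h\in\Dp(e^{-h}\Omega)\subset\Dp(\Omega).
\]
The rest of the proof has two steps.

\smallskip
1. We claim that
\begin{equation}\label{eq:small}
\int_{\R^n}g\,(u-u_h)\dd x=o(h)\qquad\text{as }h\to0^+ .
\end{equation}
Let $z:=x\cdot\nabla u+\kappa u$. By Hardy's inequality, $z\in L^p(|x|^{-p}\dd x)$. The maps $w\mapsto w_h$ are isometries of this space and depend strongly continuously on $h$. Hence
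\[
\frac{u_h-u}h=\frac1h\int_0^hz_s\dd s\longrightarrow z\qquad\text{in }L^p(|x|^{-p}\dd x).
\]
Since $(q-1)p'=q+p'/\kappa$, Lemma \ref{lem:bound} gives $(|x|g)^{p'}\le Cu^q$. Thus $|x|g\in L^{p'}(\R^n)$, and
\[
\lim_{h\to0^+}\frac1h\int_{\R^n}g\,(u_h-u)\dd x=\int_{\R^n}gz\dd x=\frac1q\int_{\R^n}\dv(u^qx)\dd x .
\]
The last integral is zero, as one sees from $u^q\in L^1(\R^n)$ by using the cutoff functions $\phi_R$ of Corollary \ref{cor:flux}. This proves \eqref{eq:small}.

\smallskip
2. Fix $r>0$ with $\overline{B_{2r}}\subset\Omega$. The set $\Omega$ is connected, and $u$ is a nontrivial nonnegative supersolution of the $p$-Laplace equation. By the weak Harnack inequality \cite{Tr1}, such a function has a positive lower bound on each compact subset. Choose $c>0$ with $u\ge c$ in $B_{2r}$. Then $u_h\ge c$ in $B_r$ for $0<h<\log2$.

Let $w$ be $c$ times the minimizer for $\capa(r,\Omega)$, and set
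\[
\underline w:=\min\{w,u_h\}\in\Dp(e^{-h}\Omega),\qquad \overline w:=\max\{w,u_h\}\in\Dp(\Omega).
\]
Then
\[
E(\underline w)+E(\overline w)=E(w)+E(u_h)=E(w)+E(u).
\]
Since $g\ge0$ and $\overline w\ge u_h$, inequality \eqref{eq:convex} yields
\[
E(\underline w)-E(w)=E(u)-E(\overline w)\le\int_{\R^n}g\,(u-\overline w)\dd x\le\int_{\R^n}g\,(u-u_h)\dd x .
\]
The function $\underline w/c$ is admissible for $\capa(r,e^{-h}\Omega)$. By \eqref{eq:small},
\[
\capa(r,e^{-h}\Omega)\le\capa(r,\Omega)+o(h).
\]
Lemma \ref{lem:cap} now forces $\Dp(\Omega)=\Dp(\R^n)$. Hence the complement of $\Omega$ has zero $p$-capacity.
\end{proof}

\begin{remark}
The capacity criterion fails for sign-changing solutions, even for $p=2$. Let $n=2m\ge4$, and write $x=(y,z)\in\R^m\times\R^m$. Consider the group generated by $O(m)\times O(m)$ and the exchange of $y$ and $z$. All its orbits, except the origin, have positive dimension. The equivariant existence theorem of Clapp-Lopez Rios \cite{CL} then provides a nontrivial solution $u\in D^{1,2}_0(\R^n)$ that depends only on $(|y|,|z|)$ and is odd under the exchange.

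This solution is continuous, tends to zero at infinity, and vanishes outside the star-shaped open set
\[
\Omega:=\R^n\setminus\{(y,z):|y|=|z|\ge1\}.
\]
The truncations $(|u|-\varepsilon)_+\operatorname{sgn}u$ show that $u\in D^{1,2}_0(\Omega)$, although the complement of $\Omega$ has positive capacity. Thus the hypotheses on $\rho$ in Theorems \ref{thm:null} and \ref{thm:graph} cannot be replaced by the positivity of this capacity.
\end{remark}

\section{Pohozaev's Theorem for General Nonlinearities}

We finally combine the previous results. The theorem below replaces the strict inequality required in \cite[Proposition 1.4]{RS} by Pohozaev's non-strict condition.

\begin{theorem}\label{thm:general}
Let $1<p<n$, and let $\Omega\subset\R^n$ be any bounded star-shaped open set. Let $f$ be continuous, with
\[
\frac{n-p}p\,sf(s)\ge nF(s)\qquad\text{for all }s\in\R .
\]
Let $u\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$ be a solution of \eqref{eq:main}. Then $u=0$ in each of the following cases:
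\begin{enumerate}
\item[\rm(i)] $p=2$;
\item[\rm(ii)] $u\ge0$ and $0\in\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis states that $Q\ge0$, while \eqref{eq:identity} gives $\int_\Omega Q(u)\dd x\le0$. Hence $Q(u)=0$ {\it a.e.} in $\R^n$.

The essential range $J$ of $u\in W^{1,p}(\R^n)$ is a compact interval containing zero. Indeed, a gap in $J$ would produce a nonconstant truncation of $u$ with zero gradient. By continuity, $Q=0$ on $J$; that is,
\[
sF'(s)=qF(s)\qquad\text{for }s\in J .
\]
Integrating this equation on each side of zero shows that $f$ agrees on $J$ with a critical nonlinearity $c_+s_+^{q-1}-c_-s_-^{q-1}$, unless $J=\{0\}$, in which case there is nothing to prove.

Case (i) now follows from Theorem \ref{thm:null}. In case (ii), if $c_+\le0$, testing the equation with $u$ gives $u=0$. If $c_+>0$, then $c_+^{1/(q-p)}u$ solves the equation of Theorem \ref{thm:positive}. The complement of the bounded set $\Omega$ has positive $p$-capacity, so that $u=0$ again.
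\end{proof}

\end{document}
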